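# Sharp Mixing Bounds for Data Augmentation Algorithms: Bayesian Lasso and Logit Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the data augmentation (DA) algorithms for Bayesian Lasso regression (LassoDA) and Bayesian Logit regression (LogitDA). With sample size $n$ and parameter dimension $d$, the best previous bound on the mixing time of LassoDA from an $\eta$-warm start was $\mathcal O(d^2(d\log d+n\log n)^2\log(\eta/\epsilon))$, due to Lee and Zhang. We prove the bound $\mathcal O\big(n\log\frac{2+\log\eta}{\epsilon}\big)$. It does not depend on $d$, the data or the penalty parameter, and we give a lower bound that matches it in $n$ and $\epsilon$. We also treat every deterministic start: from the origin, $\mathcal O(n\log(n/\epsilon)+\log d)$ iterations suffice. For LogitDA with design $X$ and prior covariance $B$, we find the exact worst-case relaxation time as a function of $\kappa=\lambda_{\max}(XBX^T)$. It is asymptotic to $\kappa/(2\log\kappa)$, whereas the previous bound was linear.

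## 1. Introduction

A DA algorithm samples a posterior by alternating between the parameter and an auxiliary variable $z$, drawing each from its conditional law given the other. Such algorithms need no tuning and are standard tools in Bayesian regression. Their cost is governed by the number of iterations needed to approach the posterior. This paper asks how large that number can be for LassoDA [19, 21] and LogitDA [20]. The Lasso is often used with $d$ much larger than $n$, so the dependence on $d$ matters most.

### 1.1. Past work on the convergence of DA algorithms

Geometric ergodicity was proved in [12, 21] for Bayesian Lasso samplers and in [8] for LogitDA. Slow mixing of LogitDA on imbalanced data was shown in [11].

The closest work is that of Lee and Zhang [15], who gave the first polynomial bounds for both algorithms. For LassoDA they obtained the bound quoted in the abstract, for fixed prior parameters and data of polynomial size. For LogitDA and its probit analogue they obtained $\mathcal O(\|X\|_{\rm op}^2\lambda_{\max}(B)\log(\log\eta/\epsilon))$. They asked for lower bounds, and for a double-logarithmic dependence on $\eta$ for LassoDA.

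Ascolani and Zanella [3] gave an explicit entropy contraction for the probit sampler, with a nearly matching lower bound. Cui and Qin [9] extended the approach of [15] to other Lasso models with log-concave likelihoods. Their relaxation time bounds are of order at least $d(n+d)^2$. We know of no earlier bound for LassoDA that is free of $d$.

### 1.2. A transport-based conductance method

The method of [15, 9] combines Euclidean isoperimetry with overlap of the laws of $z$ given nearby points. It cannot give the right order. In our lower-bound example the posterior has width of order $n$, while uniform overlap holds only at distances $\mathcal O(1)$. The method therefore gives at best $n^2$, even with the recent proof of the KLS conjecture [5], which we do not use.

We make two changes. First, we discard the values of the small auxiliary variables of low leverage. This changes the Dirichlet form by only a constant factor, and it leaves $\mathcal O(n)$ coordinates on average in which the overlap is poor near zero. Second, we bound the flow out of a set by transporting the set to the posterior along straight lines. Steps are measured in a metric adapted to the chain, and the convexity of the $\ell_1$ penalty pays for coordinates that change sign.

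Several ideas come from earlier work. The reduction to a log-concave marginal chain and the comparison with the Laplace prior are from [19, 15]. That concentration yields isoperimetry under convexity is a principle of E. Milman [18]. The density estimate along lines is McCann's displacement convexity argument [17], and transport maps were applied to Gibbs samplers in [2, 3]. Gaussian mixtures and Bochner-type duality were used for Poincaré inequalities in [4]. Bounding maximal correlation through a Poincaré inequality is known for the Gaussian channel [13].

### 1.3. Our contributions

1. We show that the worst-case relaxation time of LassoDA has order $n$ for every $d\ge2$. We also prove a mixing bound that is double-logarithmic in $\eta$.
2. We bound the mixing time of LassoDA from every deterministic start.
3. We determine the worst-case relaxation time of LogitDA exactly.

The table compares these results with [15], for a fixed shape parameter $\alpha$ of the variance prior.

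| Algorithm | Quantity | Bound from [15] | This paper | Theorem |
|---|---|---|---|---|
| LassoDA | relaxation time | $\tilde{\mathcal O}(d^2(n+d)^2)$ | $\Theta(n)$ in the worst case | 3.1, 3.2 |
| LassoDA | mixing, $\eta$-warm start | $\tilde{\mathcal O}(d^2(n+d)^2)\log\frac\eta\epsilon$ | $\mathcal O(n\log\frac{2+\log\eta}\epsilon)$ | 3.1 |
| LassoDA | mixing, feasible start | $\tilde{\mathcal O}(d^2(n+d)^3)$ | $\mathcal O(n\log\frac n\epsilon+\log d)$ | 3.3 |
| LogitDA | relaxation time | $\mathcal O(\lVert X\rVert_{\rm op}^2\lambda_{\max}(B))$ | $\sim\kappa/(2\log\kappa)$ in the worst case | 3.4 |

### 1.4. Notations

The letters $c,C$ denote positive universal constants that may change between lines. We write $D_z=\operatorname{diag}(z)$, and $\mathrm{He}^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ for the squared Hellinger distance. It is convex, is subadditive over products, and satisfies $\mathrm{TV}^2\le \mathrm{He}^2\le\mathrm{KL}$. By the *entropy inequality* we mean $\mathbb E_\nu f\le \mathrm{KL}(\nu\|\mu)+\log\mathbb E_\mu e^f$.

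Section 2 describes the algorithms, Section 3 states the results, and Section 4 proves them. Arbitrary starts are treated in Appendix A.

## 2. Problem setup

### 2.1. Mixing time and relaxation time

A law $\nu$ is *$\eta$-warm* for the target $\pi$ if $\nu\le\eta\pi$. For $\mathsf d\in\{\mathrm{TV},\mathrm{KL},\chi^2\}$ and $\epsilon\in(0,1)$, let $t^{\mathsf d}(\eta,\epsilon)$ be the least $k$ such that $\mathsf d(\nu\mathcal P^k,\pi)\le\epsilon$ for all $\eta$-warm $\nu$. Here $\mathcal P$ is the transition kernel.

A DA kernel is self-adjoint and positive semidefinite on $L^2(\pi)$ [16]. Its Dirichlet form and relaxation time are
$$\mathcal E(f)=\mathbb E\operatorname{Var}(f\mid z),\qquad t_{\rm rel}=\sup_f\frac{\operatorname{Var}f}{\mathcal E(f)}=\frac1{1-\varrho^2},$$
where $\varrho$ is the maximal correlation of the two blocks. In particular, the $z$-chain has the same relaxation time.

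### 2.2. LassoDA

**Model.** We take a Gaussian linear model with noise variance $v$ and a flat prior on the intercept. Given $v$, the coefficients $\beta_j$ are independent Laplace variables with rate $\lambda/\sqrt v$. The prior on $v$ is proportional to $v^{-\alpha-1}e^{-\xi/v}$. The response $y\in\mathbb R^n$ and the columns $X_1,\dots,X_d$ of $X$ are centered. Throughout we assume
$$\lambda>0,\qquad \alpha,\xi\ge0,\qquad m:=n+2\alpha-1\ge1,\qquad \xi>0\text{ or }y\ne0 .$$
Note that $n\le2m$.

**Posterior.** After the intercept is integrated out, the density of $(\beta,v)$ is proportional to
$$v^{-(m+d+2)/2}\exp\Big(-\frac{\|y-X\beta\|_2^2+2\xi}{2v}-\frac{\lambda\|\beta\|_1}{\sqrt v}\Big).$$

**Auxiliary variables and the algorithm.** One iteration consists of three draws.

1. Draw the $1/z_j$ independently from the inverse Gaussian laws with mean $\lambda\sqrt v/|\beta_j|$ and shape $\lambda^2$. Use the limiting law if $\beta_j=0$.
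2. Draw $v\sim\text{Inverse-Gamma}\big(\frac m2,\ \xi+\frac12y^T(I+XD_zX^T)^{-1}y\big)$.
3. Draw $\beta\sim\mathcal N(\Sigma X^Ty,v\Sigma)$, where $\Sigma=(X^TX+D_z^{-1})^{-1}$.

### 2.3. LogitDA

**Model and posterior.** Here $y\in\{0,1\}^n$, the rows of $X$ are $x_i^T$, and the prior is $\mathcal N(b,B)$. Put $\ell(u)=\log\cosh(u/2)$. The posterior is proportional to $e^{-W}$, where
$$W(\beta)=\tfrac12(\beta-b)^TB^{-1}(\beta-b)+\sum_i\big[\ell(x_i^T\beta)-(y_i-\tfrac12)x_i^T\beta\big].$$

**Auxiliary variables and the algorithm.** The Pólya-Gamma law $\mathrm{PG}(1,u)$ has density $e^{\ell(u)-u^2z/2}$ with respect to $\mathrm{PG}(1,0)$. Its mean is $\theta(u)=\tanh(u/2)/(2u)$. An iteration draws $z_i\sim\mathrm{PG}(1,x_i^T\beta)$ independently. It then draws $\beta$ from its conditional law, which is Gaussian with covariance $(B^{-1}+X^TD_zX)^{-1}$.

## 3. Main results

**Mixing time of LassoDA.**

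**Theorem 3.1.** *For every $d$, all data and all prior parameters as in Section 2.2, LassoDA satisfies:*

*(a) $t_{\rm rel}\le Cm$.*

*(b) $t^{\mathsf d}(\eta,\epsilon)\le Cm\log\frac{2+\log\eta}{\epsilon}+C\log\eta$ for $\mathsf d\in\{\mathrm{KL},\chi^2\}$.*

*(c) $t^{\rm TV}(\eta,\epsilon)\le Cm\log\frac{2+\log\eta}{\epsilon}$.*

The order $m$ cannot be improved, even for data that meet the assumptions of [15].

**Theorem 3.2.** *For all $n,d\ge2$ and all prior parameters, there are data with $\|X\|_{\rm op}=\sqrt2\lambda$ and $\|y\|_2^2=1+102\,\xi m$ for which $t_{\rm rel}\ge cm$. If $m\ge C$ and $\epsilon\le c$, then also $t^{\rm TV}(2,\epsilon)\ge cm\log(1/\epsilon)$.*

**Mixing time with an arbitrary start.**

**Theorem 3.3.** *Started at any point $(\beta^{(0)},v^{(0)})$, LassoDA is within $\epsilon$ of the posterior in total variation after*
$$Cm\log\frac{2m}\epsilon+C\log\Big(d+\frac{\lambda\|\beta^{(0)}\|_1}{\sqrt{v^{(0)}}}\Big)$$
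*iterations.*

**Relaxation time of LogitDA.** For $\kappa>0$, define
$$K(\kappa)=\sup_{u\in\mathbb R}\frac{1+\kappa\,\theta(u)}{1+\kappa\,\ell''(u)}.$$

**Theorem 3.4.** *The supremum of $t_{\rm rel}$ for LogitDA, over all $n,d,X,y,b,B$ with $\lambda_{\max}(XBX^T)=\kappa$, equals $K(\kappa)$. Consequently $t^{\chi^2}(\eta,\epsilon)\le\lceil\frac12K(\kappa)\log(\eta/\epsilon)\rceil$. Moreover, $K(\kappa)\sim\kappa/(2\log\kappa)$ as $\kappa\to\infty$.*

Since $\kappa\le\|X\|^2_{\rm op}\lambda_{\max}(B)$, this improves the rate in [15] by a logarithmic factor. For the random designs of [15, Corollary 3.2], the rate $\mathcal O(n)$ becomes $\mathcal O(n/\log n)$. For very large $\eta$ the mixing bound of [15] can still be the smaller one.

## 4. Proofs

### 4.1. Proof strategy overview and preliminaries

We reduce LassoDA to a chain with a log-concave target and bound the conductance profile of that chain.

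#### 4.1.1. The transformed chain

Put $\varphi=\lambda\beta/\sqrt v$ and $\rho=v^{-1/2}$. Replace $X$ by $X/\lambda$ and $z$ by $\lambda^2z$, so that in effect $\lambda=1$. From now on $\pi$ is the posterior of $\varphi$:
$$\pi(\varphi)\propto\mu(\varphi)L(\varphi),\qquad \mu(\varphi)=2^{-d}e^{-\|\varphi\|_1},\qquad L(\varphi)=\int_0^\infty\rho^{m-1}e^{-\frac12\|\rho y-X\varphi\|_2^2-\xi\rho^2}d\rho .$$
The function $L$ is log-concave by Prékopa's theorem.

Given $(\varphi,\rho)$, the $z_j$ are independent with densities $k_{|\varphi_j|}$, where
$$k_a(z)=(2\pi z)^{-1/2}\exp\big(a-z/2-a^2/(2z)\big).$$
The law $k_a$ has mean $1+a$. Since $k_a/k_0$ is nondecreasing, $k_a$ stochastically dominates $k_0=\chi_1^2$. In particular,
$$\mathbb P(z_j\le\tau\mid\varphi)\le\sqrt\tau,\qquad \mathbb P(z_j>1\mid\varphi)\ge\tfrac14. \tag{1}$$

The next state depends on the present one only through $\varphi$. Hence $\varphi$ is itself a DA chain, with the same $z$-chain and the same relaxation time. By data processing, its mixing bounds pass to $(\beta,v)$ after one more iteration. We write $\mathcal P$ for its kernel and $\mathcal P_1$ for the half step $\varphi\to z$.

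#### 4.1.2. The Gaussian structure

Let $\mu_z$ be the law of $d$ independent exponential variables of mean 2. Set
$$M=I+XD_zX^T,\qquad q=2\xi+y^TM^{-1}y,\qquad F(z)=(\det M)^{-1/2}q^{-m/2}.$$
Integrating out $\varphi$ and $\rho$ shows that the posterior of $z$ is $\pi_z\propto F\mu_z\propto e^{-U}$, with $U=\frac12\sum_jz_j-\log F$. Define
$$H=D_z^{1/2}X^TM^{-1}XD_z^{1/2},\qquad h_j=H_{jj},\qquad w=q^{-1/2}D_z^{1/2}X^TM^{-1}y .$$
Then $0\preceq H\prec I$, $\sum_jh_j\le n$ and $\|w\|_2\le1$. With $\gamma=D_z^{-1/2}\varphi$ and $S=\rho^2q$, steps 2 and 3 of the algorithm read
$$S\mid z\sim\chi^2_m,\qquad \gamma\mid z,S\sim\mathcal N(\sqrt S\,w,\ I-H). \tag{2}$$
Differentiation, followed by integration by parts, gives
$$2z_j\partial_jU=z_j+h_j-mw_j^2,\qquad \mathbb E_{\pi_z}z_j=2+\mathbb E_{\pi_z}[mw_j^2-h_j]. \tag{3}$$

#### 4.1.3. Conductance and transport

The conductance profile is $\Phi(a)=\inf\{\mathcal E(1_A)/\pi(A):0<\pi(A)\le a\}$ for $a\le\frac12$. We use four standard results.

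* **Cheeger's inequality** [14, 10]. If $g\ge0$ and $\pi(g>0)\le a\le\frac12$, then $\mathcal E(g)\ge\frac12\Phi(a)^2\|g\|_2^2$. Also $t_{\rm rel}\le2/\Phi(\frac12)^2$.
* **Talagrand's inequality** [22]. Every law $\nu$ satisfies $W_2^2(\nu,\mathcal N(0,I))\le2\,\mathrm{KL}(\nu\|\mathcal N(0,I))$.
* **The Brenier–McCann theorem** [17]. Between two densities with finite second moments, the $W_2$-optimal coupling is given by the gradient of a convex function. Almost everywhere, this map has a positive semidefinite derivative and satisfies the Jacobian equation.
* **Change of variables** [1, Lemma 5.5.3]. Suppose $G$ is injective and differentiable with positive Jacobian on a set of full measure for a density $\nu$. Then the image of $\nu$ has a density, equal to $\nu(x)/\det\nabla G(x)$ at $G(x)$.

### 4.2. Proof of Theorem 3.1

We state three lemmas, deduce the theorem, and then prove the lemmas. Put
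$$M_+=I+\sum_{k:z_k>1}z_kX_kX_k^T,\qquad J=\{j:\ z_j\le1,\ X_j^TM_+^{-1}X_j\le\tfrac1{16}\},\qquad \omega=(J,z_{J^c}).$$
Thus $\omega$ hides the values of the small $z_j$ that have low leverage.

**Lemma 4.1** (Hiding). *For bounded $f(\varphi)$, we have $\mathbb E\operatorname{Var}(f\mid\omega)\le49\,\mathcal E(f)$.*

**Lemma 4.2** (One-step overlap). *There are functions $p_j:\mathbb R^d\to[0,1]$ with $\sum_jp_j\le68n$ such that the following holds. The laws of $\omega$ given $\varphi=x$ and given $\varphi=x'$ are at TV distance at most $C\sqrt{\mathcal D(x,x')}$, where*
$$\mathcal D(x,x')=\sum_{j:r_j>0}(x_j-x_j')^2\Big[\frac1{1+r_j}+\frac{p_j(x)}{r_j}\Big],\qquad r_j=|x_j|+|x_j'|.$$

**Lemma 4.3** (Transport). *Let $\pi(A)=e^{-s}$. There is a coupling of $x\sim\pi(\cdot\mid A)$ and $x^*\sim\pi$ with the following properties. Write*
$$x_t=(1-t)x+tx^*,\qquad \Gamma_t=(1-t)\|x\|_1+t\|x^*\|_1-\|x_t\|_1,\qquad \mathcal W=\sum_j\frac{(x_j-x_j^*)^2}{1+|x_j|+|x^*_j|}.$$

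*(i) $\mathbb E\mathcal W\le C(m+s)$.*

*(ii) For $t\in[0,\frac12]$, the law of $x_t$ has a density $f_t$ with respect to $\pi$, and $f_t(x_t)\le e^{(1-t)s-\Gamma_t}$ almost surely.*

**Proposition 4.4** (Conductance profile). *For $s\ge\log2$, we have $\Phi(e^{-s})^2\ge c\,s/(m+s)$.*

*Proof.* The bound increases with $s$, so it suffices to treat a set $A$ with $\pi(A)=e^{-s}$. Take the coupling of Lemma 4.3.

**The cost of one step.** Put $\mathcal W'=3\mathcal W+68n$. We claim that, for $0\le t<t+\Delta\le\frac12$,
$$\mathcal D(x_t,x_{t+\Delta})\le\Delta\mathcal W',\qquad\text{and, if }t>0,\qquad \mathcal D(x_t,x_{t+\Delta})\le\frac{2\Delta^2}t\mathcal W'+\frac{4\Delta}t\Gamma_t. \tag{4}$$

Let $\sigma_j=|x_j|+|x_j^*|$ and $u_j=x_j^*-x_j$. Let $e_j$ be the $j$th term of $\mathcal D(x_t,x_{t+\Delta})$, with $r_j$ the corresponding sum of absolute values. Since $|u_j|\le\sigma_j$, we have $u_j^2/\sigma_j\le1+2u_j^2/(1+\sigma_j)$. Hence, for $0<\tau\le1$,
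$$r_j\ge\tau\sigma_j\quad\Longrightarrow\quad e_j\le\frac{\Delta^2}\tau\Big[\frac{3u_j^2}{1+\sigma_j}+p_j(x_t)\Big]. \tag{5}$$
We always have $r_j\ge\Delta\sigma_j$. Indeed, if $x_jx_j^*\ge0$ then $|x_{t+\Delta,j}|\ge\Delta\sigma_j$, and otherwise $r_j\ge\Delta|u_j|=\Delta\sigma_j$. This gives the first bound in (4).

For the second, let $\Gamma_{t,j}\ge0$ be the contribution of coordinate $j$ to $\Gamma_t$. Then $|x_{t,j}|+\Gamma_{t,j}\ge t\sigma_j$. If $|x_{t,j}|\ge t\sigma_j/2$, apply (5) with $\tau=t/2$. Otherwise $\Gamma_{t,j}\ge t\sigma_j/2$, and $e_j\le2\Delta^2u_j^2/r_j\le2\Delta\sigma_j\le4\Delta\Gamma_{t,j}/t$. This proves (4).

**Leaving $A$ by a short step.** Fix a universal $\delta>0$ such that $\mathcal D\le\delta$ forces the distance in Lemma 4.2 to be at most $\frac12$. Fix $k_0\ge1$ with $\sum_{k\ge k_0}e^{-\delta k/24}\le0.1$. By Markov's inequality, there is $D=C(m+s)$ with $\mathbb P(\mathcal W'\le D)\ge0.9$. For a large universal $C_0$, set
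$$t_*=\frac{\log2}{2s},\qquad N=\lceil C_0\sqrt{t_*D}\,\rceil,\qquad t_k=\frac{t_*k^2}{N^2}\quad(0\le k\le N).$$
On $\{\mathcal W'\le D\}$, the bounds (4) give
$$\mathcal D(x_{t_k},x_{t_{k+1}})\le\begin{cases}2k_0/C_0^2,&k<k_0,\\ 18/C_0^2+12\,\Gamma_{t_k}/k,&k\ge k_0.\end{cases}$$
This is at most $\delta$ unless $k\ge k_0$ and $\Gamma_{t_k}>\delta k/24$. By Lemma 4.3(ii),
$$\mathbb P(x_{t_k}\in A,\ \Gamma_{t_k}>\delta k/24)\le e^{-\delta k/24},\qquad \mathbb P(x_{t_*}\in A)\le e^{-st_*}=2^{-1/2}<0.71 .$$
Therefore, with probability at least $0.09$, some $k<N$ satisfies $x_{t_k}\in A$, $x_{t_{k+1}}\notin A$ and $\mathcal D(x_{t_k},x_{t_{k+1}})\le\delta$.

**The flow.** Let $\bar{\mathcal P}$ be the DA kernel with auxiliary variable $\omega$. Put $\phi=1_A\bar{\mathcal P}(\cdot,A^c)+1_{A^c}\bar{\mathcal P}(\cdot,A)$. On the event just described, $\phi(x_{t_k})+\phi(x_{t_{k+1}})\ge\frac12$. By Lemma 4.1,
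$$\mathbb E_\pi\phi=2\,\mathbb E\operatorname{Var}(1_A\mid\omega)\le98\,\mathcal E(1_A).$$
Each $x_{t_k}$ has density at most $1/\pi(A)$ with respect to $\pi$. Thus
$$0.045\le\sum_{k=0}^N\mathbb E\,\phi(x_{t_k})\le98(N+1)\frac{\mathcal E(1_A)}{\pi(A)}.$$
Finally, $N+1\le C\sqrt{(m+s)/s}$. ∎

*Proof of Theorem 3.1.* Part (a) follows from Proposition 4.4 and Cheeger's inequality.

For (b) we use the profile argument of [10, 7]. Let $f$ be a density with respect to $\pi$ such that $u=\|f\|_2^2\ge8$, and put $g=(f-u/4)_+$. Then $\pi(g>0)\le4/u$. Since $g^2\ge f^2-uf/2$, we also have $\|g\|_2^2\ge u/2$. As $0\preceq\mathcal P\preceq I$,
$$\|\mathcal Pf\|_2^2\le u-\mathcal E(f)\le u-\mathcal E(g)\le u\big(1-\tfrac14\Phi(4/u)^2\big).$$
So each iteration lowers $\log u$ by at least $c\min\{1,(\log u)/m\}$. Starting from $u\le\eta$, we reach $u\le8$ within $C\log\eta+Cm\log(2+\log\eta)$ iterations. By (a), another $Cm\log(8/\epsilon)$ iterations give $\chi^2\le\epsilon$. Since $\mathrm{KL}\le\chi^2$, this proves (b).

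If $\log\eta\le m$, part (c) follows from (b) and $4\,\mathrm{TV}^2\le\chi^2$. The case $\log\eta>m$ is proved in Appendix A, using only (a) and (b). ∎

#### 4.2.1. Proof of Lemma 4.1

Let $g(z)=\mathbb E[f\mid z]$ and $\varpi_j=(1+mw_j^2)/z_j^2$.

**A Cramér–Rao bound.** Differentiating the conditional density of $\varphi$ gives $z_j\partial_jg=\frac12\operatorname{Cov}(f,\gamma_j^2\mid z)$. Use (2) and condition on $S$. For $a\in\mathbb R^d$ this gives
$$\operatorname{Var}\Big(\sum_ja_j\gamma_j^2\,\Big|\,z\Big)\le2\sum_ja_j^2+4m\sum_ja_j^2w_j^2+2m\Big(\sum_ja_jw_j^2\Big)^2\le6\sum_ja_j^2(1+mw_j^2).$$
By Cauchy–Schwarz,
$$\sum_j(\partial_jg)^2/\varpi_j\le\tfrac32\operatorname{Var}(f\mid z). \tag{6}$$

**The Hessian of $U$.** Fix $\omega$ with $J\neq\emptyset$. Changing $z_J$ within $(0,1]^J$ changes neither $M_+$ nor $J$. So the conditional law of $z_J$ is proportional to $e^{-U}$ on this cube, and $U$ is smooth on its closure. Write $\mathbb E_\omega$ for the corresponding expectation. Since $M\succeq M_+$, we have $h_j\le\frac1{16}$ on the cube for every $j\in J$.

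For a direction $a$, let $A=XD_aX^T$ and $\zeta=M^{-1}y$. Then
$$\partial_aq=-\zeta^TA\zeta,\qquad \partial_a^2q=2\zeta^TAM^{-1}A\zeta .$$
Cauchy–Schwarz gives $(\partial_aq)^2\le\frac12q\,\partial_a^2q$, so $\log q$ is convex. Also, since $\sum_iH_{ij}^2\le h_j$,
$$0\ge\partial_a^2\log\det M=-\sum_{i,j}H_{ij}^2\frac{a_ia_j}{z_iz_j}\ge-\sum_jh_j\frac{a_j^2}{z_j^2}.$$
For $a$ supported on $J$ and for $j\in J$, these formulas yield
$$a^T\nabla^2U\,a\ge-\frac1{32}\sum_j\frac{a_j^2}{z_j^2},\qquad z_j^2\partial_j^2U\le mh_jw_j^2\le\frac{mw_j^2}{16}. \tag{7}$$

**A Hardy inequality.** Let $V$ be a smooth function of $z_j\in[0,1]$ that vanishes at both ends, and put $\tilde V=Ve^{-U/2}$. Integration by parts gives
$$\int V'^2e^{-U}=\int\tilde V'^2+\int\big(\tfrac14(\partial_jU)^2-\tfrac12\partial_j^2U\big)\tilde V^2 .$$
Hardy's inequality states that $\int\tilde V'^2\ge\frac14\int\tilde V^2/z_j^2$. By (3),
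$$1+mw_j^2\le3-2z_j\partial_jU\le4\big(1+(z_j\partial_jU)^2\big).$$
Combining these facts with (7), we get
$$\int V'^2e^{-U}\ge\int\Big(\frac{1+mw_j^2}{16}-\frac{mw_j^2}{32}\Big)\frac{V^2}{z_j^2}e^{-U}. \tag{8}$$

**Duality.** Let $\mathcal L=\Delta-\nabla U\cdot\nabla$ on the cube. Let $u$ be a finite combination of the products $\prod_{j\in J}\cos(\pi l_jz_j)$ with integers $l_j$. Then $\partial_ju$ vanishes on the faces $z_j\in\{0,1\}$, so Bochner's identity has no boundary terms. Keep only the diagonal entries of $\nabla^2u$, and apply (7) and (8) with $V=\partial_ju$:
$$\mathbb E_\omega(\mathcal Lu)^2=\mathbb E_\omega\big[\|\nabla^2u\|_{\rm HS}^2+\nabla u^T\nabla^2U\,\nabla u\big]\ge\frac1{32}\mathbb E_\omega\sum_{j\in J}\varpi_j(\partial_ju)^2 .$$
Together with (6), this gives
$$\big(\mathbb E_\omega[g\,\mathcal Lu]\big)^2=\big(\mathbb E_\omega[\nabla g\cdot\nabla u]\big)^2\le48\,\mathbb E_\omega[\operatorname{Var}(f\mid z)]\;\mathbb E_\omega(\mathcal Lu)^2 .$$

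The functions $\mathcal Lu$ are dense among the centered functions in $L^2$. Indeed, a weak Neumann solution $u_0$ of $\mathcal Lu_0=h$, with $h\in L^2$ centered, has $\Delta u_0\in L^2$. Its cosine series therefore converges in $H^2$. Hence $\operatorname{Var}(g\mid\omega)\le48\,\mathbb E_\omega\operatorname{Var}(f\mid z)$. The law of total variance completes the proof. ∎

#### 4.2.2. Proof of Lemma 4.2

Let $M_{-j}$ be $M_+$ with the $j$th term omitted, and define
$$p_j(x)=\mathbb P\big(X_j^TM_{-j}^{-1}X_j>\tfrac1{16}\mid\varphi=x\big).$$
Given $\varphi$, this event is independent of $z_j$. If it occurs and $z_j>1$, the Sherman–Morrison formula gives $z_jX_j^TM_+^{-1}X_j\ge\frac1{17}$. The sum of $z_jX_j^TM_+^{-1}X_j$ over all $j$ with $z_j>1$ equals $\operatorname{tr}(I-M_+^{-1})\le n$. By (1), $\sum_jp_j\le68n$.

The Hellinger affinity of $k_a$ and $k_b$ is $\exp\big(\frac{a+b}2-\sqrt{(a^2+b^2)/2}\big)$. Therefore
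$$\mathrm{He}^2(k_a,k_b)\le\frac{(a-b)^2}{2(a+b)}. \tag{9}$$

Let $\bar k_a$ be the law of $\max\{z,1\}$ under $k_a$. We claim that
$$\mathrm{He}^2(\bar k_a,\bar k_b)\le\frac{C(a-b)^2}{1+a+b}. \tag{10}$$
For $a+b\ge1$ this follows from (9). For $a\in[0,1]$ and $z>1$, the score $\partial_a\log k_a=1-a/z$ is bounded by 1. The atom of $\bar k_a$ at 1 therefore has a mass with bounded derivative, and this mass is bounded below on $[0,1]$. So the Fisher information of $\bar k_a$ is bounded on $[0,1]$, which proves (10).

The variable $\omega$ is equivalent to the pair $(\bar z,z_R)$. Here $\bar z_j=\max\{z_j,1\}$, and $R=\{j:z_j\le1\}\setminus J$ is a function of $\bar z$. By (10), the two laws of $\bar z$ are at squared TV distance at most $C\sum_j(x_j-x'_j)^2/(1+r_j)$.

Given $\bar z$ and $\varphi$, the variables $z_j$ with $j\in R$ are independent with laws $k_{|\varphi_j|}(\cdot\mid z\le1)$. Also
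$$\mathbb P(j\in R\mid\varphi=x)=p_j(x)\,k_{|x_j|}(z\le1).$$
For any laws $P,Q$ and any event $E$ of positive mass under both,
$$P(E)\,\mathrm{He}^2\big(P(\cdot\mid E),Q(\cdot\mid E)\big)\le4\,\mathrm{He}^2(P,Q).$$
This is the inequality $\|a\|\,\big\|a/\|a\|-b/\|b\|\big\|\le2\|a-b\|$ in $L^2(E)$.

Now average over $\bar z$ given $\varphi=x$ and use (9). The mean squared TV distance between the two conditional laws of $z_R$ is at most $2\sum_jp_j(x)(x_j-x_j')^2/r_j$. Coupling first $\bar z$ and then $z_R$ proves the lemma. ∎

#### 4.2.3. Proof of Lemma 4.3

Let $\psi$ be the increasing map that sends the standard Laplace law to $\mathcal N(0,1)$. We apply it to vectors coordinatewise. Its derivative $\psi'(a)$ is the Gaussian Mills ratio at $|\psi(a)|$, and $\psi(a)^2\le2|a|$. Hence
$$\big(3(1+|a|)\big)^{-1/2}\le\frac1{1+|\psi(a)|}\le\psi'(a)\le\sqrt{\pi/2}. \tag{11}$$
Let $\nu=\pi(\cdot\mid A)$, and let $\nabla\phi$ be the Brenier map from $\psi_\#\nu$ to $\psi_\#\pi$. Put $T=\psi^{-1}\circ\nabla\phi\circ\psi$ and $x^*=Tx$.

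**Part (ii).** Let $t>0$ and $T_t=(1-t)\mathrm{id}+tT$. If $T_tx=T_tx'$, then $x_j-x_j'$ and $(Tx)_j-(Tx')_j$ have opposite signs whenever $x_j\ne x_j'$. This contradicts the monotonicity of $\nabla\phi$ unless $x=x'$. So $T_t$ is injective.

The matrix $\nabla T$ is $\nabla^2\phi$ multiplied on each side by a positive diagonal matrix. Its eigenvalues are therefore real and nonnegative. By the weighted AM–GM inequality and the Jacobian equation,
$$\det\nabla T_t\ge(\det\nabla T)^t=\big(\nu(x)/\pi(Tx)\big)^t .$$
The change of variables formula and the log-concavity of $L$ now give
$$f_t(x_t)\le e^{(1-t)s}\,\frac{\pi(x)^{1-t}\pi(x^*)^t}{\pi(x_t)}\le e^{(1-t)s-\Gamma_t}.$$

**Part (i).** By (11), $\mathbb E\mathcal W\le3W_2^2(\psi_\#\nu,\psi_\#\pi)$. It suffices to prove
$$W_2^2\big(\psi_\#\nu,\mathcal N(0,I)\big)\le C(m+s), \tag{12}$$
since the case $A=\mathbb R^d$ gives the same bound for $\pi$.

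Let $E$ be the row space of $X$, of dimension $r\le n$, and let $\Pi$ be the orthogonal projection onto it. Let $p$ be the density of $\Pi\varphi$ on $E$ under $\mu$. It is even and log-concave, with covariance $2I$. Hence $p(0)=\max p\ge(4\pi e)^{-r/2}$, by the Gaussian maximum entropy bound.

The function $L$ depends only on $\Pi\varphi$. The substitution $\rho\mapsto\rho/2$ shows that $L(\varphi/2)\ge2^{-m}L(\varphi)$. Thus
$$\int_EpL=2^{-r}\int_Ep(u/2)L(u/2)\,du\ge2^{-r-m}\int_E\sqrt{p(0)p}\;L .$$
This says that $\mathbb E_\pi\sqrt{p(0)/p(\Pi\varphi)}\le2^{r+m}$. Since $\nu\le e^s\pi$, Jensen's inequality gives
$$-\mathbb E\log p(\Pi x)\le C(m+s). \tag{13}$$

Let $Y=x+G$, with $G\sim\mathcal N(0,\Pi)$ independent of $x$. Write $\mathcal K=\mathrm{KL}(\operatorname{law}(Y)\|\mu)$. Given $\Pi\varphi$, the laws $\pi$ and $\mu$ have the same conditional density $\mu/p$. By the chain rule, the mean conditional divergence of $\nu$ from this density is at most $\mathrm{KL}(\nu\|\pi)=s$.

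Let $\mathcal H$ denote differential entropy on the relevant subspace. Since $\mathcal H(G)\ge0$,
$$\mathcal H(Y)\ge\mathcal H(G)+\mathcal H(x-\Pi x\mid\Pi x)\ge-\mathbb E\log\mu(x)+\mathbb E\log p(\Pi x)-s .$$
With (13), we obtain
$$\mathcal K\le C(m+s)+\mathbb E\big[\|Y\|_1-\|x\|_1\big]<\infty. \tag{14}$$

Put $\sigma_j^2=\Pi_{jj}\le1$. Define $u_j(a)=2\sigma_je^{-a^2/(2\sigma_j^2)}$, with $u_j=0$ if $\sigma_j=0$. For $\sigma_j>0$, Gaussian integration gives
$$\mathbb E[|Y_j|\mid x]-|x_j|\le\sigma_je^{-x_j^2/(2\sigma_j^2)}\le\mathbb E[u_j(Y_j)\mid x].$$
We have $0\le u_j\le2$ and $\mathbb E_\mu u_j\le3\sigma_j^2$. Since $\mu$ is a product and $\sum_j\sigma_j^2=r$, the entropy inequality gives
$$\mathbb E\sum_ju_j(Y_j)\le\tfrac12\mathcal K+\tfrac12\sum_j\log\mathbb E_\mu e^{2u_j}\le\tfrac12\mathcal K+Cr .$$
So (14) implies $\mathcal K\le C(m+s)$.

By Talagrand's inequality, the law of $\psi(Y)$ is at squared $W_2$ distance at most $2\mathcal K$ from $\mathcal N(0,I)$. By (11), $\mathbb E\|\psi(Y)-\psi(x)\|_2^2\le Cr$. This proves (12). ∎

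### 4.3. Proof of Theorem 3.2

We work in the units of Section 4.1. Let $u$ be a centered unit vector. Take $X_1=X_2=u$, all other columns zero, and $y=au$ with $a^2=1+102\,\xi m$. With $\zeta=z_1+z_2$, we have
$$h_1+h_2=\frac\zeta{1+\zeta},\qquad \|w\|_2^2=\frac\zeta{1+\zeta}\cdot\frac{a^2}{a^2+2\xi(1+\zeta)} .$$
By (3), $\mathbb E\zeta\le5m$. Also $\zeta$ stochastically dominates $\chi_2^2$. Hence $1\le\zeta\le50m$ with probability at least $e^{-1/2}-0.1>\frac12$, and on this event $\|w\|_2^2\ge\frac14$. Using (3) again,
$$\mathbb E(|\varphi_1|+|\varphi_2|)=\mathbb E\zeta-2\ge m/8 .$$

Let $f=\varphi_1-\varphi_2$ and $\sigma=\varphi_1+\varphi_2$. Given $\sigma$, the density of $f$ is proportional to $e^{-\max\{|f|,|\sigma|\}}$. So $\mathbb Ef=0$ and $\mathbb E|f|\ge\frac12\mathbb E|\sigma|$. Since $|\varphi_1|+|\varphi_2|\le|f|+|\sigma|$, it follows that $\mathbb E|f|\ge m/24$.

By (2) and $\operatorname{Var}\sqrt S\le1$, we have $\operatorname{Var}(f\mid z)\le2\zeta$ and $\mathbb E[f^2\mid z]\le(1+m)\zeta$. Thus $\mathcal E(f)\le10m$ and $\|f\|_2^2\le10m^2$. In particular, $t_{\rm rel}\ge(m/24)^2/(10m)$.

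For the mixing time, let $h=\operatorname{sign}f$. Let $\Pi$ be the spectral projection of $\mathcal P$ onto $[1-C_1/m,1]$. Then $\|f-\Pi f\|_2^2\le10m^2/C_1$, and so
$$m/24\le\langle h,f\rangle\le\sqrt{10}\,m\,\|\Pi h\|_2+m\sqrt{10/C_1}.$$
For a large universal $C_1$, this gives $\|\Pi h\|_2\ge c$.

The posterior conditioned on $\beta_1>\beta_2$ is 2-warm. Start the chain from it. For $m\ge2C_1$, after $k$ iterations the event $\{\beta_1>\beta_2\}$ has probability
$$\tfrac12+\tfrac12\langle h,\mathcal P^kh\rangle\ge\tfrac12+c\,(1-C_1/m)^k .$$
Its posterior probability is $\frac12$, and the claim follows. ∎

### 4.4. Proof of Theorem 3.4

**Upper bound.** The family $\mathrm{PG}(1,u)$ has Fisher information $\theta(u)-\ell''(u)$. By the definition of $K=K(\kappa)$, this is at most $(K-1)(1/\kappa+\ell''(u))$. Since $X^TX/\kappa\preceq B^{-1}$, the Fisher information of $z$ about $\beta$ satisfies
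$$\mathcal I(\beta)=\sum_i(\theta-\ell'')(x_i^T\beta)\,x_ix_i^T\preceq(K-1)\nabla^2W(\beta).$$
Let $g(z)$ be bounded, and put $h(\beta)=\mathbb E[g\mid\beta]$. The Cramér–Rao inequality gives $(a^T\nabla h)^2\le\operatorname{Var}(g\mid\beta)\,a^T\mathcal Ia$ for all $a$. The Brascamp–Lieb inequality [6] for the strictly convex potential $W$ then yields
$$\operatorname{Var}h\le\mathbb E\big[\nabla h^T(\nabla^2W)^{-1}\nabla h\big]\le(K-1)\,\mathbb E\operatorname{Var}(g\mid\beta).$$
Hence $\operatorname{Var}g\le K\,\mathbb E\operatorname{Var}(g\mid\beta)$, which is $t_{\rm rel}\le K$. The mixing bound follows from $\chi^2(\nu\mathcal P^k\|\pi)\le\eta(1-1/K)^{2k}$.

**Lower bound.** Fix $u$. Take $d=1$, $x_i=y_i=1$, $B=\kappa/n$ and $b=u+\kappa(\ell'(u)-\frac12)$. Then $W/n$ does not depend on $n$, is strongly convex, and is minimized at $u$. As $n\to\infty$, Laplace's method gives
$$n\operatorname{Var}\beta\to(1/\kappa+\ell''(u))^{-1}.$$
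Also $n^{-1}\sum_iz_i\to\theta(u)$ in probability. By bounded convergence,
$$n\,\mathbb E\operatorname{Var}(\beta\mid z)\to(1/\kappa+\theta(u))^{-1}.$$
Thus $\liminf t_{\rm rel}\ge(1+\kappa\theta(u))/(1+\kappa\ell''(u))$. Now take the supremum over $u$.

**Asymptotics.** We have $\frac14e^{-|u|}\le\ell''(u)\le e^{-|u|}$ and $\theta(u)\le\min\{\frac14,\frac1{2|u|}\}$. Fix $\delta\in(0,1)$. For $|u|\le(1-\delta)\log\kappa$, the ratio defining $K$ is $\mathcal O(\kappa^{1-\delta})$. For larger $|u|$, it is at most $1+\kappa/(2(1-\delta)\log\kappa)$. At $u=(1+\delta)\log\kappa$, it is asymptotic to $\kappa/(2(1+\delta)\log\kappa)$. Letting $\delta\to0$ finishes the proof. ∎

## 5. Conclusion and discussion

In the worst case, both the relaxation time and the warm-start mixing time of LassoDA have order $n+\alpha$, whatever the number $d\ge2$ of predictors. The worst-case relaxation time of LogitDA is exactly $K(\kappa)$. Three questions remain open.

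**Cold starts for LassoDA.** At fixed $\epsilon$, Theorem 3.3 has the term $m\log m$, while the lower bound is $m$. We do not know whether this logarithm is needed.

**Dependence on warmness for LogitDA.** We have not combined the rate $\kappa/\log\kappa$ with a double-logarithmic dependence on $\eta$.

**Typical data.** Our lower bounds use duplicated columns for LassoDA and constant responses for LogitDA. Typical data sets may give faster mixing.

## Appendix A. Mixing time with an arbitrary start

We show that each iteration shrinks the KL divergence by a constant factor, up to an additive error $\mathcal O(m\log(2m))$. The argument compares LassoDA with the chain for the prior, one coordinate at a time.

### A.1. A one-dimensional inequality

Let $\bar\mu$ be the law of $(z,\varphi)$, where $z$ is exponential with mean 2 and $\varphi\mid z\sim\mathcal N(0,z)$. Norms in this subsection are in $L^2(\bar\mu)$.

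**Lemma A.1.** *Let $\bar\nu$ have density $G$ with respect to $\bar\mu$, with marginal densities $f(z)$ and $g(\varphi)$. Put $I=\mathbb E_{\bar\nu}\log(G/g)$. Suppose that $\|\sqrt G-\sqrt f\|^2\le b$, and that*
$$\mathbb E_{\bar\nu}[1_B(z)\varphi^2/z]\le\bar\nu(z\in B)+b\quad\text{for all Borel sets }B.$$
*Then $\mathbb E_{\bar\nu}\log f\le C(I+b)$.*

*Proof.* Since $\|\sqrt G-\sqrt g\|^2\le I$, we have $\|\sqrt f-\sqrt g\|^2\le2(I+b)$. Apply Theorem 3.1(a) with $d=m=1$ and $X=0$. It shows that the maximal correlation $\varrho$ of $\bar\mu$ is less than 1. Now
$$\|\sqrt f-\sqrt g\|^2\ge(1-\varrho)\big(\operatorname{Var}\sqrt f+\operatorname{Var}\sqrt g\big),$$
and $\|\sqrt f-1\|^2\le2\operatorname{Var}\sqrt f$, and likewise for $g$. So both $\|\sqrt f-1\|^2$ and $\|\sqrt g-1\|^2$ are at most $C(I+b)$.

Let $B=\{f>4\}$ and $B'=\{g>4\}$. It follows that $\bar\nu(B)+\bar\nu(B')\le C(I+b)$, and that
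$$\mathbb E_{\bar\nu}\log f=\mathbb E_{\bar\mu}[f\log f-f+1]\le C(I+b)+\mathbb E_{\bar\nu}[1_B\log f].$$

On $B\setminus B'$ we have $\log f\le\log4+\log(G/g)+f/G$. Take $u=G/g$ in the bound $u\log u\le(u\log u-u+1)+u$, whose bracket is nonnegative. This gives
$$\mathbb E_{\bar\nu}[1_{B\setminus B'}\log f]\le I+C\bar\nu(B).$$

For $\varphi\in B'$, apply the entropy inequality conditionally on $\varphi$. Use the reference law $k_{|\varphi|}$ and the test function $1_B(z)(\frac13\log f-\varphi^2/z)$. We have $e^{-\varphi^2/z}k_{|\varphi|}(z)\le z^{-1/2}e^{z/6}e^{-z/2}$. By Hölder's inequality, the exponential moment is at most
$$1+2\,\mathbb E_{\bar\mu}[f^{1/3}z^{-1/2}e^{z/6}]\le1+2\big(\mathbb E_{\bar\mu}[z^{-3/4}e^{z/4}]\big)^{2/3}\le C .$$
Integrating over $B'$ gives
$$\tfrac13\mathbb E_{\bar\nu}[1_{B\cap B'}\log f]\le I+C\bar\nu(B')+\bar\nu(B)+b .$$
Adding the two cases proves the lemma. ∎

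### A.2. Entropy contraction with a defect

**Lemma A.2.** *Let $\nu$ be any law of $\varphi$, and put $\nu_z=\nu\mathcal P_1$. Then*
$$\mathrm{KL}(\nu_z\|\pi_z)\le2\,\mathrm{KL}(\nu_z\|\mu_z)+Cm\log(2m), \tag{15}$$
$$\mathrm{KL}(\nu\mathcal P\|\pi)\le(1-c)\,\mathrm{KL}(\nu_z\|\pi_z)+Cm\log(2m). \tag{16}$$

*Proof of (15).* Let $\Lambda_\pm(z)\ge1$ be the smallest numbers with $\Lambda_-^{-1}M(\mathbf 1)\preceq M(z)\preceq\Lambda_+M(\mathbf 1)$. Then
$$\Lambda_+^{-n/2}\Lambda_-^{-m/2}\le F(z)/F(\mathbf 1)\le\Lambda_-^{n/2}\Lambda_+^{m/2}. \tag{17}$$
Put $l_j=X_j^TM(\mathbf 1)^{-1}X_j\le1$. Then $\sum_jl_j\le n$ and $\Lambda_+\le1+\sum_jl_jz_j$.

To control $\Lambda_-$, fix $\tau\le1$ and let $z^\tau_j=\max\{z_j,\tau\}$. The leverage $h_j(z^\tau)$ is nondecreasing in $z_j$ and constant on $\{z_j\le\tau\}$. By conditional independence and (1),
$$\mathbb E\Big[\sum_{j:z_j\le\tau}h_j(z^\tau)\,\Big|\,\varphi\Big]\le\sqrt\tau\;\mathbb E\Big[\sum_jh_j(z^\tau)\,\Big|\,\varphi\Big]\le n\sqrt\tau .$$
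If the sum on the left is at most $\frac12$, then $M(z)\succeq\frac12M(z^\tau)\succeq\frac\tau2M(\mathbf 1)$. Hence $\mathbb P(\Lambda_->2/\tau)\le2n\sqrt\tau$ under both $\nu_z$ and $\pi_z$. In particular, $\mathbb E_{\nu_z}\log\Lambda_-\le C\log(2m)$.

By (3), $\mathbb E_{\pi_z}\Lambda_+\le1+n(m+2)$. So the event $\{\max(\Lambda_+,\Lambda_-)\le Cm^2\}$ has $\pi_z$-probability at least $\frac12$. Write $Z=\mathbb E_{\mu_z}F$. The probability of this event is at most $Z^{-1}$ times the supremum of $F$ on it. By (17),
$$\log\big(Z/F(\mathbf 1)\big)\le Cm\log(2m).$$

The entropy inequality gives $\frac14\mathbb E_{\nu_z}\sum_jl_jz_j\le\mathrm{KL}(\nu_z\|\mu_z)+n$. By Jensen's inequality,
$$\tfrac n2\mathbb E_{\nu_z}\log\Lambda_+\le Cm\log(2m)+\mathrm{KL}(\nu_z\|\mu_z).$$
Now insert these bounds and (17) into $\mathrm{KL}(\nu_z\|\pi_z)=\mathrm{KL}(\nu_z\|\mu_z)+\mathbb E_{\nu_z}\log(Z/F)$. This proves (15).

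*Proof of (16).* We may assume that the right side is finite. Draw $z\sim\nu_z$ and then $\varphi\sim\pi(\cdot\mid z)$. The chain rule and the convexity of KL give
$$\mathcal J:=\mathrm{KL}(\nu_z\|\pi_z)-\mathrm{KL}(\nu\mathcal P\|\pi)=\mathbb E\,\mathrm{KL}\Big(\operatorname{law}(z\mid\varphi)\,\Big\|\,\bigotimes_jk_{|\varphi_j|}\Big)\ge\sum_j\mathbb E\,\mathrm{KL}\big(\operatorname{law}(z_j\mid z_{<j},\varphi_j)\,\big\|\,k_{|\varphi_j|}\big).$$

Fix $j$ and $z_{<j}$. By (2), the law of $\gamma_j$ given $z_j$ is a mixture of the laws $\mathcal N(\sqrt Sw_j,1-h_j)$. Each of these has second moment at most $1+Sw_j^2$. Its squared Hellinger distance from $\mathcal N(0,1)$ is at most $4(Sw_j^2+h_j)$. So Lemma A.1 applies to the law of $(z_j,\varphi_j)$ given $z_{<j}$, with
$$b=4\,\mathbb E[mw_j^2+h_j\mid z_{<j}].$$
Average over $z_{<j}$ and sum over $j$. This gives $\mathrm{KL}(\nu_z\|\mu_z)\le C(\mathcal J+m+n)$. Together with (15), it proves (16). ∎

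### A.3. Proof of Theorem 3.3 and completion of Theorem 3.1(c)

Let $\mathcal K_0=\mathrm{KL}(\nu\mathcal P_1\|\pi_z)<\infty$. We claim that the chain started from $\nu$ is within $\epsilon$ of $\pi$ in total variation after
$$Cm\log(2m/\epsilon)+C\log(2+\mathcal K_0) \tag{18}$$
iterations.

By (16) and data processing, there is $\mathcal K_*=Cm\log(2m)\ge2$ such that
$$\mathrm{KL}(\nu\mathcal P^k\|\pi)\le(1-c)^k\mathcal K_0+\mathcal K_*/2\qquad(k\ge1).$$
So the divergence is at most $\mathcal K_*$ after $C\log(2+\mathcal K_0)$ iterations.

Suppose a law $\nu_0=f\pi$ has divergence at most $\mathcal K_*$. Then $\mathbb E_{\nu_0}\log^+f\le2\mathcal K_*$, so $\nu_0(f\le e^{4\mathcal K_*})\ge\frac12$. Let $\nu'$ be $\nu_0$ conditioned on this event, and write $\nu_0=\frac12\nu'+\frac12\nu''$. The law $\nu'$ is $2e^{4\mathcal K_*}$-warm. Both densities are at most $2f$, so
$$\mathrm{KL}(\nu''\|\pi)\le2\mathcal K_*+2\log2\le3\mathcal K_* .$$
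After $C$ more iterations, the part $\nu''$ again has divergence at most $\mathcal K_*$, and we split it in the same way.

Warmness is preserved by $\mathcal P$ and by mixtures. After $\lceil\log_2(2/\epsilon)\rceil$ rounds, the law of the chain is therefore within $\epsilon/2$ of a $2e^{4\mathcal K_*}$-warm law. Theorem 3.1(b) now gives (18).

For an $\eta$-warm start, $\mathcal K_0\le\log\eta$. If $\log\eta>m$, then (18) is at most $Cm\log\frac{2+\log\eta}\epsilon$. This completes the proof of Theorem 3.1(c).

Finally, consider a deterministic start $\varphi^{(0)}$. The divergence of $k_a$ from the exponential law of mean 2 is at most $a-\frac12\mathbb E_{k_a}\log z$. By (1), this is at most $a+C$. So (15) gives
$$\mathcal K_0\le2\|\varphi^{(0)}\|_1+Cd+Cm\log(2m).$$
Substituting this into (18) proves Theorem 3.3. ∎
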